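\documentclass[12pt]{article}
\usepackage{amsmath, amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Ex}{\mathbf{E}}

\begin{document}

\title{Counting independent sequences in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.4in}

\begin{abstract}
Cooper and Mubayi showed that a triangle-free graph with $n$ vertices and
large average degree $t$ has at least $2^{\frac{n}{2400t}\log_2^2 t}$
independent sets. We give a short elementary proof. It rests on the fact that
$k$ vertices of such a graph, sampled uniformly with replacement, span no edge
with probability at least
\[
(1-t/n)^{\binom{k}{2}}.
\]
This holds for all $n$, $t$ and $k$, and follows by induction on $k$ from one
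edge count and the convexity of powers. The same proof yields the known optimal
form of the theorem, $\exp\big((\frac12-o(1))\frac{n}{t}\ln^2 t\big)$.
\end{abstract}

\section{Introduction}

A set of vertices in a graph is independent if it spans no edge. Throughout,
$G$ is a simple graph with $n\ge 1$ vertices and average degree $t$, and
$\alpha(G)$ is the maximum size of an independent set in $G$. We write $\log$
for the binary logarithm and $\ln$ for the natural one.

By Tur\'an's theorem, $\alpha(G)\ge n/(t+1)$. Ajtai, Koml\'os, and
Szemer\'edi~\cite{aks80,aks81} found that excluding triangles gains a factor
of order $\log t$, and Shearer~\cite{shearer} sharpened their bound to
$(1-o(1))\frac{n}{t}\ln t$. Our subject is the counting version of these
results.

\begin{definition}
We write $i(G)$ for the number of independent sets of $G$, including the empty
set.
\end{definition}

Cooper and Mubayi~\cite{cm} proved that if $G$ is triangle-free and $t$ is
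sufficiently large, then
\begin{equation}\label{cmbound}
i(G)\ge 2^{\frac{n}{2400t}\log^2 t}.
\end{equation}
They did so by counting the outcomes of the semi-random algorithm of Ajtai,
Koml\'os, and Szemer\'edi. Several other proofs have appeared since.

Cooper, Dutta, and Mubayi~\cite{cdm} applied Shearer's theorem, as a black box,
to a random induced subgraph and obtained
$\ln i(G)\ge(\frac14-o(1))\frac nt\ln^2t$. Davies, Jenssen, Perkins, and
Roberts~\cite{djpr} bounded the occupancy fraction of the hard-core model at
every fugacity and integrated the result. This gives the constant $\frac12$,
which they showed to be best possible. Their bound is in terms of the maximum
degree, so a further step is needed to reach \eqref{cmbound}.

The work closest to ours is that of Buys, van den Heuvel, and Kang~\cite{bhk},
who obtained the constant $\frac12$ for average degree, together with sharp
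lower-order terms. They adapt Shearer's induction on the number of vertices.
This reduces the problem to finding a convex function that satisfies a
nonlinear differential inequality, and they build one from the Lambert $W$
function. Davies~\cite{davies} has since proved multivariate and
degree-sequence bounds, also by induction on the number of vertices. Most
recently, Basu, Dhawan, Li, Liu, Luo, Methuku, and Vo~\cite{basu} gave a proof
that extends to hypergraphs, by estimating the entropy of a sampling algorithm
whose vertex weights form martingales.

In this paper we prove \eqref{cmbound} from first principles, in the following
form.

\begin{thm}\label{mr} {\bf (Main Result)}
If $G$ is a triangle-free graph with $n$ vertices and average degree $t>1$,
then
\begin{equation}\label{formula}
i(G)\ \ge\ \exp\left(\frac{n\ln t}{t}\Big(\frac12\ln t-\ln\ln t\Big)\right)
\ \ge\ 2^{\frac{n}{11t}\log^2t}.
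\end{equation}
\end{thm}

\noindent
The first bound has the optimal leading constant. Its lower-order terms are
weaker than those in~\cite{bhk}, so our contribution is the proof and not the
estimate.

The idea is to count sequences of $k$ pairwise nonadjacent vertices, with
repetitions allowed, and to use induction on $k$ instead of $n$. In a random
graph of density $t/n$ one would predict about $n^k(1-t/n)^{\binom k2}$ such
sequences. We show that this expression, with no error term, is a lower bound
in every triangle-free graph (Theorem~\ref{seqthm}), and that it can serve as
its own induction hypothesis. Consequently there is no auxiliary function to
find, no algorithm or Gibbs measure to analyze, and no separate treatment of
vertices of large degree. No bound on $\alpha(G)$ is used.

Several ingredients are borrowed. The principle that deleting random
neighborhoods from a triangle-free graph does not appreciably raise its density
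is due to Ajtai, Koml\'os, and Szemer\'edi~\cite{aks81}. The averaged edge count
by which we express it in Lemma~\ref{density} is Shearer's~\cite{shearer}, and
is also used in~\cite{bhk}. Counting cliques one vertex at a time with the help
of convexity goes back at least to Moon and Moser~\cite{mm}, and the passage to
disjoint copies in our last step is a standard device that appears
in~\cite{cdm}. Andrades, Campos, and Morris~\cite{acm} remark that an asymptotic
lower bound on the number of independent $k$-sets can be extracted from known
proofs of the Ajtai--Koml\'os--Szemer\'edi theorem. We are not aware of an
earlier statement of the exact inequality in Theorem~\ref{seqthm}.

We write $e(G)$ for the number of edges of $G$, and $N(v)$ and $d(v)$ for the
set and the number of neighbors of a vertex $v$. Let
\[
q=q(G)=1-\frac{2e(G)}{n^2}=1-\frac tn,
\]
so that $0<q\le1$. Let $G_v$ be the graph obtained from $G$ by deleting $N(v)$.
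The vertex $v$ itself is \emph{not} deleted, so $G_v$ has at least one vertex.
We write $n_v$ for its number of vertices and put $q_v=q(G_v)$.

\section{General case}\label{general}

Here we define the sequences to be counted and record two facts about them that
hold in all graphs.

\begin{definition}
A sequence $(v_1,\dots,v_k)$ of vertices of $G$, not necessarily distinct, is
\emph{independent} if no two of its terms are adjacent. We write $s_k(G)$ for
the number of independent sequences of length $k$.
\end{definition}

\noindent
For example, $s_1(G)=n$ and $s_2(G)=n^2-2e(G)=n^2q$.

\begin{prop}\label{basic}
For every graph $G$ and every integer $k\ge1$,
\[
s_{k+1}(G)=\sum_{v\in V(G)}s_k(G_v)
\qquad\text{and}\qquad
i(G)\ge \frac{s_k(G)}{k^k}.
\]
\end{prop}

\begin{proof}
The sequence $(v,v_1,\dots,v_k)$ is independent in $G$ exactly when
$(v_1,\dots,v_k)$ is an independent sequence of $G_v$. This proves the
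identity. For the inequality, the terms of an independent sequence of length
$k$ form an independent set of size at most $k$, and each such set arises from
at most $k^k$ sequences.
\end{proof}

\section{Triangle-free graphs}\label{trifree}

Throughout this section, $\Ex$ denotes the average over a uniformly random
vertex $v$ of $G$. The absence of triangles enters through the following lemma.
It says that $G_v$ is on average no denser than $G$, provided that $v$ is given
weight $n_v^2$.

\begin{lemma}\label{density}
If $G$ is triangle-free, then $\Ex[n_v^2]\ge n^2q^2$ and
$\Ex[n_v^2(q_v-q)]\ge0$.
\end{lemma}

\begin{proof}
Since $\Ex[n_v]=n-t$, we have $\Ex[n_v^2]\ge(n-t)^2=n^2q^2$.

No edge lies inside $N(v)$, so deleting $N(v)$ removes exactly
$\sum_{u\in N(v)}d(u)$ edges. The average of this sum over $v$ is
$\frac1n\sum_u d(u)^2\ge t^2$. Therefore
\[
\Ex[n_v^2(1-q_v)]=\Ex[2e(G_v)]\le nt-2t^2\le\frac tn(n-t)^2
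\le(1-q)\,\Ex[n_v^2],
\]
which rearranges to the second claim.
\end{proof}

\begin{thm}\label{seqthm}
If $G$ is a triangle-free graph with $n$ vertices, then for every integer
$k\ge1$,
\[
s_k(G)\ge n^kq^{\binom k2}.
\]
\end{thm}

\begin{proof}
Equality holds for $k=1$ and $k=2$. Let $k\ge2$, and suppose that the bound on
$s_k$ holds in all triangle-free graphs. The function $y^{k-1}$ is convex for
$y\ge0$, so it lies above its tangent at $q$:
\[
q_v^{k-1}\ge q^{k-1}+(k-1)q^{k-2}(q_v-q).
\]
Multiply by $n_v^2$ and average over $v$. By Lemma~\ref{density},
\begin{equation}\label{step}
\Ex[n_v^2q_v^{k-1}]\ge q^{k-1}\,\Ex[n_v^2]\ge n^2q^{k+1}.
\end{equation}
Each $G_v$ is triangle-free, so $s_k(G_v)\ge(n_v^2q_v^{k-1})^{k/2}$ by the
induction hypothesis. Using Proposition~\ref{basic}, then Jensen's inequality
for the convex function $y^{k/2}$, and then \eqref{step}, we obtain
\begin{align*}
s_{k+1}(G)=n\,\Ex[s_k(G_v)]
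&\ge n\,\Ex\big[(n_v^2q_v^{k-1})^{k/2}\big]
\ge n\big(\Ex[n_v^2q_v^{k-1}]\big)^{k/2}\\
&\ge n\,(n^2q^{k+1})^{k/2}=n^{k+1}q^{\binom{k+1}2}.\qedhere
\end{align*}
\end{proof}

\noindent
{\bf Remark.}
Theorem~\ref{seqthm} can fail when triangles are present. The disjoint union of
two triangles has $s_3=60$, while $n^3q^3=64$.
\bigskip

It remains only to choose $k$. We work with many copies of $G$, so that
rounding has no effect.

\begin{proof}[\bf Proof of Theorem \ref{mr}]
The disjoint union of $r$ copies of $G$ is triangle-free. It has $rn$ vertices,
average degree $t$, and $i(G)^r$ independent sets. By Proposition~\ref{basic}
and Theorem~\ref{seqthm}, for every integer $k\ge1$,
\[
i(G)^r\ge\Big(\frac{rn}{k}\Big)^k\Big(1-\frac{t}{rn}\Big)^{\binom k2}.
\]
Put $x=(\ln t)/t>0$ and $k=\lceil xrn\rceil$. Taking logarithms and dividing by
$r$ gives
\[
\ln i(G)\ge\frac kr\left(\ln\frac{rn}{k}
+\frac{k-1}{2}\ln\Big(1-\frac t{rn}\Big)\right).
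\]
Now let $r\to\infty$ with $G$ fixed. Then $k/r\to xn$ and
$r\ln(1-\frac{t}{rn})\to-t/n$, so
\[
\ln i(G)\ge xn\Big(\ln\frac1x-\frac{xt}{2}\Big)
=\frac{n\ln t}{t}\Big(\frac12\ln t-\ln\ln t\Big).
\]
This is the first inequality in \eqref{formula}.

For the second, apply $\ln y\le y/e$ with $y=\ln t>0$. The last expression is
then at least $(\frac12-\frac1e)\frac nt\ln^2t$. Dividing by $\ln 2$ to pass to
base $2$ gives the exponent $(\frac12-\frac1e)(\ln2)\frac nt\log^2t$, and
$(\frac12-\frac1e)\ln2=0.0915\ldots>\frac1{11}$.
\end{proof}

\end{document}
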